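\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}[pro]{Lemma}
\newtheorem{definition}[pro]{Definition}
\newtheorem{remark}[pro]{Remark}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fH}{\mathfrak H}
\newcommand{\sD}{\mathsf D}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
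\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Rigidity of aspherical Sasaki manifolds]{Rigidity and Classification of Locally Homogeneous Aspherical Sasaki Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact aspherical Sasaki manifold can be deformed into a locally homogeneous one, keeping its Reeb field and its transverse complex structure, if and only if its fundamental group is virtually a uniform lattice in a connected Lie group. The same condition characterizes the compact aspherical K\"ahler manifolds which admit a locally homogeneous K\"ahler metric. We also determine the contractible homogeneous Sasaki manifolds of unimodular Lie groups, together with their isometry groups. Contrary to statements in the literature, their K\"ahler quotients need not be products of a flat space and a symmetric domain, even when a compact quotient exists.
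\end{abstract}
\maketitle

\section{Introduction}

A \emph{Sasaki structure} $\{\om,J\}$ on a manifold $M$ consists of a contact form $\om$ and an integrable complex structure $J$ on $\ker\om$ which has positive definite Levi form and is invariant under the flow $T$ of the Reeb field $\cA$. It defines the Riemannian metric
$$g=\om\cdot\om+d\om(\cdot,J\cdot).$$
We write $\Psh(M)\le\Isom(M)$ for the group of diffeomorphisms preserving $\om$ and $J$. The manifold $M$ is \emph{homogeneous} if $\Psh(M)$ is transitive. It is \emph{locally homogeneous} if its universal cover $X$ is homogeneous, and \emph{aspherical} if $X$ is contractible. When $T$ acts freely and properly on $X$, the \emph{K\"ahler quotient} $W=X/T$ has a K\"ahler form $\Om$ which pulls back to $d\om$. Its group of holomorphic isometries is denoted by $\Isom_h(W)$.

The main theorem of Baues and Kamishima \cite[Theorem 1]{BK} concerns contractible homogeneous Sasaki manifolds of unimodular Lie groups. This class contains the universal covers of all compact locally homogeneous aspherical Sasaki manifolds. The theorem states that $W$ is a product of $\CC^k$ and a bounded symmetric domain, and it describes $\Isom(X)$.

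We show that this list of spaces is incomplete, and we complete it. Our main result then removes the assumption of homogeneity in the compact case: up to deformation, it follows from a condition on the fundamental group alone.

\subsection{The model spaces}
Let $(V,\beta)$ be a real symplectic vector space. Its Siegel space $\fH(V,\beta)$ consists of the $j\in\Sp(V,\beta)$ such that $j^2=-1$ and $\beta(\cdot,j\cdot)$ is positive definite. It is a complex manifold through the embedding $j\mapsto\ker(j+i)$ into the Grassmannian of $V_\CC$.

\begin{definition}\label{def:kuga}
Let $D$ be a bounded symmetric domain, $S$ the universal covering group of $\Aut(D)^0$, and $\Om_D$ an $S$-invariant K\"ahler form on $D$. Let $\rho:S\to\Sp(V,\beta)$ be a representation and $j:D\to\fH(V,\beta)$ a $\rho$-equivariant holomorphic map. The associated \emph{Kuga space} is
\begin{equation}\label{eq:kuga}
W=V\times D,\qquad J_{(v,z)}=j(z)\oplus J_D,\qquad \Om=\beta\oplus\Om_D .
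\end{equation}
We allow $V=0$, and we allow $D$ to be a point.
\end{definition}

As a complex manifold, $W$ is the holomorphic vector bundle over $D$ with fibers $V_\CC/\ker(j(z)+i)$. It is K\"ahler, and the unimodular group $V\rtimes_\rho S$ acts transitively on it by holomorphic isometries. These spaces are classical. They uniformize Kuga's families of abelian varieties, and the possible $\rho$ were classified by Satake, see \cite{Sat}.

\subsection{Aspherical Sasaki manifolds and lattices}
Let $\varphi$ be a $T$-invariant function on $M$ such that $d\om+dd^c\varphi$ is transversally positive. Then the forms
$$\om_t=\om+t\,d^c\varphi,\qquad 0\le t\le1,$$
define Sasaki structures with the same Reeb field and the same complex structure on $TM/\RR\cA$. We call $\om_1$ a \emph{transverse deformation} of $\om$.

\begin{thmintro}\label{thm:main}
For a compact aspherical Sasaki manifold $M$ the following are equivalent:
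\begin{enumerate}
\item A transverse deformation of its Sasaki structure is locally homogeneous.
\item $M$ is homotopy equivalent to a compact locally homogeneous Riemannian manifold.
\item A subgroup of finite index in $\pi_1(M)$ is isomorphic to a uniform lattice in a connected Lie group.
\end{enumerate}
In this case the K\"ahler quotient of the universal cover, for the deformed structure, is a Kuga space.
\end{thmintro}

No regularity is assumed, and the Lie group in (3) is arbitrary. In particular, it is not assumed to act on a Sasaki manifold. Condition (3) cannot be relaxed to ``central extension of a uniform lattice'', see Section \ref{sec:sharp}.

\begin{corintro}\label{cor:fib}
If these conditions hold, then $M$ is a Seifert circle bundle over a compact orbifold modeled on a Kuga space. A finite cover of $M$ is a principal circle bundle over a manifold $N$, and $N$ has a holomorphic submersion onto a compact quotient of $D$ whose fibers are abelian varieties.
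\end{corintro}

The same proof gives the even-dimensional statement.

\begin{thmintro}\label{thm:kaehler}
A compact aspherical K\"ahler manifold admits a locally homogeneous K\"ahler metric, for its given complex structure, if and only if its fundamental group satisfies condition $(3)$. Its universal cover is then a Kuga space.
\end{thmintro}

The two extreme cases of Theorem \ref{thm:kaehler} were known. For solvable groups it is the theorem of Baues and Cort\'es \cite{BC}, which builds on \cite{BG,AN}. For lattices in semisimple groups with finite center it is the strong rigidity theory of Siu, Jost--Yau, Mok and Carlson--Toledo \cite{Siu,JY,Mok,CT}. The issue here is the interaction between the radical and the semisimple part. In Theorem \ref{thm:main} one must in addition find the homogeneous metric in a prescribed K\"ahler class. For uniformization theorems for Sasaki manifolds in terms of basic Chern classes and variations of Hodge structure, see \cite{BiK2,KM}.

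\subsubsection{Solvable fundamental groups}
Theorem \ref{thm:main} contains the following.

\begin{corintro}\label{cor:solv}
Every compact aspherical Sasaki manifold with virtually solvable fundamental group has a transverse deformation which is a quotient of the Heisenberg group with its standard Sasaki structure.
\end{corintro}

For regular Sasaki manifolds a deformation was obtained in \cite[Corollary 2]{BK}. Without regularity, the diffeomorphism type was determined by De Nicola and Yudin \cite{DY} for nilpotent groups and by Baues and Kamishima \cite{BK2} for virtually solvable groups.

\subsection{Homogeneous Sasaki manifolds of unimodular groups}
The next result replaces \cite[Theorem 1]{BK}.

\begin{thmintro}\label{thm:unimod}
Let $X$ be a contractible Sasaki manifold on which a closed unimodular subgroup of $\Psh(X)$ acts transitively.
\begin{enumerate}
\item The K\"ahler quotient $W$ is a Kuga space, and every Kuga space occurs. It is a K\"ahler product of some $\CC^k$ and a bounded domain if and only if $\rho$ is trivial.
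\item We have $\Psh(X)/T=\Isom_h(W)=V\rtimes L$, where
$$L=\{(a,s)\in\Sp(V,\beta)\times\Isom_h(D)\mid j(sz)=a\,j(z)\,a^{-1}\text{ for all }z\}.$$
\item We have
$$\Isom(X)^0=\Psh(X)^0=(\cN\rtimes C)\cdot S'.$$
Here $\cN$ is the Heisenberg group of $(V,\beta)$, with center $T$, and $C$ is the identity component of the centralizer of $j(D)$ in $\Sp(V,\beta)$. The group $S'$ is covered by $S$, commutes with the compact group $C$, and acts on $\cN/T=V$ through $\rho$.
\item There is an isometric involution $\tau$ with $\tau^*\om=-\om$, and
$$\Isom(X)=\Psh(X)\rtimes\langle\tau\rangle.$$
\end{enumerate}
\end{thmintro}

\begin{remark}\em
In Section \ref{sec:ex} we give examples with $\rho\neq1$, one of which covers a compact Sasaki manifold of dimension seven. They contradict parts (1) and (4) of \cite[Theorem 1]{BK}, as well as \cite[Theorem 4.1]{AHK}. The last step in the proof of \cite[Proposition 5.1]{BK} asserts that a semisimple group of non-compact type acts trivially on the abelian normal subgroup. But this action is only symplectic, and need not be unitary.

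The homogeneous K\"ahler manifolds behind the examples are well known elsewhere, as the geometry $F^4$ \cite{Wall} and as Siegel--Jacobi spaces \cite{Yang}. Part (1) of Theorem \ref{thm:unimod} is also close to the work of Lisiecki \cite{Lis} and Neeb \cite{Neeb} on coherent state representations of unimodular groups.
\end{remark}

\medskip
\noindent\emph{Plan of the paper.}
Section \ref{sec:prelim} recalls facts on Reeb flows and harmonic bundles. Theorem \ref{thm:unimod} is proved in Section \ref{sec:hom}. The proof of Theorems \ref{thm:main} and \ref{thm:kaehler} takes three steps: we study the fundamental group in Section \ref{sec:group}, the complex structure in Section \ref{sec:complex}, and the metric in Section \ref{sec:metric}. Section \ref{sec:ex} contains the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Contractible Sasaki manifolds}\label{sec:lift}
We use the following facts from \cite[Sections 3 and 4]{BK}, which are independent of the step mentioned above. Every contractible K\"ahler manifold $W$ is the K\"ahler quotient of a unique contractible Sasaki manifold, namely $X=\RR\times W$ with $\om=dt+\vartheta$ and $d\vartheta=\Om$. An isometry of $W$ which multiplies $\Om$ by $\pm1$ lifts to an isometry of $X$ which multiplies $\om$ by the same sign. In particular there is a central extension
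\begin{equation}\label{eq:lift}
1\to T\to\Psh(X)\to\Isom_h(W)\to1,
\end{equation}
and $X$ is homogeneous if and only if $W$ is. Every contractible homogeneous Sasaki manifold arises in this way.

The next lemma is known, compare \cite{BK2}.

\begin{lemma}\label{lem:reeb}
Let $M=\pi\backslash X$ be a compact aspherical Sasaki manifold. Then $T\cong\RR$ acts freely and properly on $X$, and $\pi\cap T\cong\ZZ$. The group $\pi/(\pi\cap T)$ acts effectively, properly and cocompactly on the contractible K\"ahler manifold $W=X/T$.
\end{lemma}

\begin{proof}
The closure of the Reeb flow in $\Psh(M)$ is a torus. By \cite{CR}, its orbit maps are injective on fundamental groups, so its stabilizers are finite. Let $\xi$ be in its Lie algebra. We have $d(\om(\xi))=-\iota_\xi d\om$. At a critical point $x$ of $\om(\xi)$ the field $\xi-\om(\xi)(x)\cA$ therefore vanishes, and so it is zero everywhere. Thus the torus is a circle. It has finite stabilizers and its fundamental group injects into $\pi$. The assertions follow by lifting the action to $X$ and using \eqref{eq:lift}.
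\end{proof}

\subsection{Harmonic bundles}
Let $(E,\sD)$ be a flat real or complex vector bundle over a compact K\"ahler manifold. A metric on $E$ gives a decomposition $\sD=\nabla+\Theta$ into a metric connection and a self-adjoint one-form. We write $\Theta=\theta+\theta^*$ and $\nabla=\partial+\bar\partial$ according to type, with $\theta$ of type $(1,0)$. The metric is \emph{harmonic} if the associated equivariant map into the symmetric space of inner products is harmonic. The following results are due to Corlette \cite{Cor} and Simpson \cite[\S\S1, 2, 4]{Sim}.

\begin{itemize}
\item[(H1)] $E$ has a harmonic metric if and only if it is semisimple. The operators $\nabla$ and $\Theta$ do not depend on the harmonic metric. They commute with flat morphisms between semisimple bundles and with holomorphic pullback.
\item[(H2)] For $E$ semisimple and $|\lambda|=1$, the connection $\sD_\lambda=\nabla+\lambda\theta+\bar\lambda\theta^*$ is flat, and the same metric is harmonic for it. The resulting flat bundle $E_\lambda$ is simple if $E$ is.
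\item[(H3)] Every class in $H^1$ with coefficients in a semisimple $E$ has a unique representative $\alpha$ with $(\bar\partial+\theta)\alpha=0=(\partial+\theta^*)\alpha$, its harmonic representative.
\end{itemize}

Write $\alpha=\alpha'+\alpha''$ with $\alpha'$ of type $(1,0)$. Separating types in (H3) shows that
\begin{equation}\label{eq:twist}
\theta\wedge\alpha'=0,\qquad\text{and}\qquad \lambda\alpha'+\alpha''\ \text{ is harmonic for }E_\lambda .
\end{equation}
These results also hold on the quotient orbifolds of Lemma \ref{lem:reeb}, see \cite{Sim2,BiK}. We need that case only in Proposition \ref{pro:nilp}.

We shall also use the following standard example.

\begin{itemize}
\item[(H4)] Let $\rho$ be a real representation on $V$ of a connected semisimple group without compact factors, with Cartan decomposition $\mathfrak k+\mathfrak p$ and symmetric space $D_0$. Let $C\le\GL(V)$ be a compact group commuting with $\rho$. By the unitary trick, $V$ has a $C$-invariant inner product for which $\rho(\mathfrak k)$ is skew and $\rho(\mathfrak p)$ is symmetric. Its orbit is a totally geodesic map from $D_0$ to the space of inner products. For this metric on $D_0\times V$, parallel transport for $\nabla$ along geodesics is given by transvections, and $\Theta(x)=\rho(x)$ for $x\in\mathfrak p$.
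\end{itemize}

\section{Homogeneous Sasaki manifolds of unimodular groups}\label{sec:hom}

\subsection{K\"ahler manifolds with a group of translations}

\begin{lemma}\label{lem:moment}
Let $(W,\Om,J)$ be a simply connected K\"ahler manifold and $f:W\to D$ a holomorphic map onto a bounded domain. Suppose that $f$ is a principal bundle for a vector group $V$ of holomorphic isometries. Then $f$ has a trivialization in which \eqref{eq:kuga} holds, for a symplectic form $\beta$ on $V$, a K\"ahler form $\Om_D$ on $D$, and a holomorphic map $j:D\to\fH(V,\beta)$. Moreover $\Isom_h(W)=V\rtimes L$, with $L$ as in Theorem \ref{thm:unimod}.
\end{lemma}

\begin{proof}
Let $v^*$ be the vector field generated by $v\in V$. Since $V$ is abelian, the function $\beta(u,v)=\Om(u^*,v^*)$ is constant. The form $\beta$ is non-degenerate because the fibers are complex submanifolds.

The forms $\iota_{v^*}\Om$ are closed, hence exact. So there is a map $\mu:W\to V$ with $\beta(v,d\mu)=\iota_{v^*}\Om$ for all $v$. It satisfies $d\mu(u^*)=u$, and $(\mu,f)$ is a trivialization. The level sets of $\mu$ are orthogonal to the fibers, so they are complex submanifolds. The closed form $\Om-\mu^*\beta$ is annihilated by vertical vectors, and therefore equals $f^*\Om_D$. Since $J$ is $V$-invariant, we obtain \eqref{eq:kuga}. Along a level set of $\mu$, the space $\ker(j(z)+i)$ is the kernel of the holomorphic bundle map $v\mapsto(v^*)^{1,0}$ on $V_\CC$. Thus $j$ is holomorphic.

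By Liouville's theorem, a holomorphic isometry of $W$ permutes the fibers. It therefore permutes the level sets of $\mu$ as well, and is a product map. Its $V$-component is an isometry between Euclidean spaces, hence affine. This gives the last assertion.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:unimod}, parts $(1)$--$(3)$]
We use the theorem of Dorfmeister and Nakajima \cite[Theorems 2.1, 2.5 and \S7]{DN}. For a contractible homogeneous K\"ahler manifold $W$ it provides a transitive group of holomorphic isometries with a closed connected abelian normal subgroup $V$, whose orbits are the fibers of a holomorphic bundle $W\to D$ over a homogeneous bounded domain. The fibers are contractible. Hence every stabilizer in $V$ is the maximal compact subgroup of $V$, which must then be trivial. So Lemma \ref{lem:moment} applies.

A Lie group with a closed cocompact unimodular subgroup is unimodular. Thus $\Psh(X)$ is unimodular, and so is its central quotient $V\rtimes L$. As $L$ acts symplectically on $V$, it is unimodular too. It acts properly and transitively on $D$, with compact kernel.

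By Hano's theorem \cite[Theorems III, IV]{Hano}, a connected unimodular group acting effectively, transitively and holomorphically on a bounded domain is semisimple, and the domain is symmetric. Hence $L^0$ maps onto $\Aut(D)^0$. A Levi factor gives a homomorphism $S\to L$. Its first component is a representation $\rho$ for which $j$ is equivariant. So $W$ is a Kuga space.

Conversely, let $W$ be any Kuga space. Part (2) follows from Lemma \ref{lem:moment} and \eqref{eq:lift}. The group $L^0$ is generated by $C$ and the image of $S$. These commute, since $S$ has no compact factors and normalizes the compact group $C$. In particular $\Psh(X)^0$ is unimodular, so $W$ occurs. The preimage of $V$ in $\Psh(X)$ is a central extension with commutator form $\pm\beta$, hence is $\cN$. The group $C$ fixes a point of $W$, so it lifts to a group fixing a point of $X$. The action of $S$ lifts because $S$ is semisimple and simply connected, and the lifts commute because $S$ is perfect. This proves the description of $\Psh(X)^0$ in (3). The equality with $\Isom(X)^0$ follows from (4).

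Suppose that $W$ is a K\"ahler product of $\CC^k$ and a bounded domain. By Liouville's theorem the copies of $\CC^k$ are the fibers $V\times\{z\}$. Transport along the orthogonal foliation is then isometric, so $j$ is constant. Hence $\rho(S)$ lies in a compact group, and $\rho$ is trivial. The converse is clear.
\end{proof}

\subsection{Anti-holomorphic isometries}

\begin{proof}[Proof of Theorem \ref{thm:unimod}, part $(4)$]
Every isometry of a complete non-compact Sasaki manifold sends $\cA$ to $\pm\cA$, and those fixing $\cA$ form $\Psh(X)$; see \cite[Section 1]{BK} and the references given there. It is therefore enough to find an anti-holomorphic isometric involution of $W$ with a fixed point. Indeed, a lift $\tau$ of it reverses the Reeb orbit over that point. So $\tau$ has a fixed point, and $\tau^2\in T$ is trivial.

Fix $o\in D$, with Cartan decomposition $\mathfrak s=\mathfrak k+\mathfrak p$, and put $j_0=j(o)$. As $j$ is holomorphic, the metric $\beta(\cdot,j(z)\cdot)$ is harmonic. It descends to a flat bundle over a compact quotient of $D$. Comparing it with (H4) by means of (H1), we see that $\rho(\mathfrak p)$ is symmetric for $\beta(\cdot,j_0\cdot)$. In other words, $\rho(\mathfrak p)$ anticommutes with $j_0$. The holomorphy of $j$ now gives an element $x_0$ in the center of $\mathfrak k$ such that $j_0-\rho(x_0)$ commutes with $\rho(\mathfrak s)$. Extend $\rho$ to $\mathfrak l=\mathfrak s\oplus\RR$ by $\rho(1)=j_0-\rho(x_0)$.

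Let $\mathfrak t\subset\mathfrak k\oplus\RR$ be a Cartan subalgebra of $\mathfrak l$, and let $\sigma$ be a Chevalley involution of $\mathfrak l$ which is $-1$ on $\mathfrak t$. It preserves $\mathfrak k$, $\mathfrak p$ and each simple ideal. It induces an anti-holomorphic isometric involution $\bar\sigma$ of $D$ fixing $o$. We claim that there is a linear involution $a$ of $V$ with
\begin{equation}\label{eq:inv}
a\,\rho(x)\,a^{-1}=\rho(\sigma x)\qquad(x\in\mathfrak l).
\end{equation}
We may assume that $V$ is a simple $\mathfrak l$-module. The antilinear extension of $\sigma$ fixes a split real form of $\mathfrak l_\CC$, which contains $i\mathfrak t$. The weights of $V_\CC$ are real on $i\mathfrak t$. By highest weight theory, a simple submodule $V'\subset V_\CC$ thus has an antilinear involution satisfying \eqref{eq:inv}, unique up to a scalar of modulus one. If $V'\ne V_\CC$, then $V\cong V'$ as a real module and we are done. If $V'=V_\CC$, the scalar can be chosen so that the involution commutes with complex conjugation. It then preserves $V$. This proves the claim.

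Transposing \eqref{eq:inv} shows that ${}^t\!a\,a$ commutes with $\rho(\mathfrak l)$. Replacing $a$ by the orthogonal factor of its polar decomposition, we may assume that $a$ is an orthogonal involution. It anticommutes with $j_0\in\rho(\mathfrak t)$, so $a^*\beta=-\beta$ and $a\,j(z)\,a^{-1}=-j(\bar\sigma z)$. The map $(v,z)\mapsto(av,\bar\sigma z)$ is the required involution.
\end{proof}

\section{Lattices as fundamental groups}\label{sec:group}

In Sections \ref{sec:group}--\ref{sec:metric}, $\hat\pi$ is the fundamental group of a compact aspherical Sasaki or K\"ahler manifold, and $\pi\le\hat\pi$ is a subgroup of finite index which is a uniform lattice in a connected Lie group $G$. To \emph{shrink} $\pi$ means to replace it by a subgroup of finite index.

In the Sasaki case, let $W$ be as in Lemma \ref{lem:reeb}, let $c$ generate $\pi\cap T$, and let $Q=\pi/\langle c\rangle$ and $\hat Q$ be the images of $\pi$ and $\hat\pi$ in $\Isom_h(W)$. In the K\"ahler case, let $W$ be the universal cover, $c=1$, $Q=\pi$ and $\hat Q=\hat\pi$. We put
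$$n=\dim_\CC W,\qquad e=[\Om]\in H^2(Q,\RR).$$

\subsection{The radical of the lattice}
The maximal torus of the nilradical of $G$ is central in $G$ and meets the torsion-free group $\pi$ trivially. Dividing by it, we may assume that the nilradical $U$ is simply connected.

Let $S_G$ be the product of the non-compact simple factors of a Levi subgroup of $G$. Let $S_0$ be its adjoint group and $D_0$ its symmetric space. The kernel $A$ of the projection $G\to S_0$ is amenable, and $G=S_GA$. We use two standard facts.

\begin{itemize}
\item[(L1)] The group $\Pi=\pi\cap A$ is a uniform lattice in $A$, and the image $\Delta$ of $\pi$ is a uniform lattice in $S_0$ (\cite[Chapter 4, Theorem 1.7]{VGS} and \cite[Chapter V]{Rag}). In particular $\Pi$ is finitely generated.
\item[(L2)] In any finite-dimensional representation of $G$, the Zariski closure of the image of $\pi$ contains the image of $S_G$ (Borel density, see \cite{Dani}).
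\end{itemize}

By (L2), $\Delta$ has no non-trivial solvable normal subgroup. In particular $c\in\Pi$. Put $\Pi_0=\pi\cap U$, and let $P_0\le P$ be the images of $\Pi_0\le\Pi$ in $Q$. Then $P_0$ is finitely generated and nilpotent, and we have an exact sequence
\begin{equation}\label{eq:ext}
1\to P\to Q\to\Delta\to1 .
\end{equation}

\begin{lemma}\label{lem:central}
After shrinking $\pi$, the group $\Delta$ is torsion-free and $P/P_0$ is central in $Q/P_0$.
\end{lemma}

\begin{proof}
The first assertion is Selberg's lemma. The group $G/U$ is reductive. Let $K$ be the product of its compact simple factors, so that $A/U=K\cdot Z(G/U)$. Shrink $\pi$ so that its image in the adjoint group of $K$ has connected closure. The image of the amenable group $\Pi$ is virtually solvable by the Tits alternative. Its closure is normal in this connected compact group, hence central in it.

It follows that, modulo $U$, the commutators of $\pi$ with $\Pi$ lie in the finite central group $Z(K)$. They define a homomorphism from $\pi$ to the finite group $\Hom(\Pi,Z(K))$. Passing to its kernel gives $[\pi,\Pi]\le\Pi_0$. This inclusion persists under further shrinking.
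\end{proof}

\subsection{The radical is nilpotent}
The first part of the next proof adapts the method of Arapura and Nori \cite{AN} to a normal subgroup.

\begin{pro}\label{pro:nilp}
After shrinking $\pi$, the group $P$ is nilpotent and $Q$ is torsion-free.
\end{pro}

\begin{proof}
By Lemma \ref{lem:central}, the $Q$-module $P_0^{\rm ab}\otimes\CC$ is the direct sum of the generalized eigenspaces of $P$, and these are submodules. Let $\Xi$ be the finite set of characters of $P$ which occur.

Suppose that $P$ acts on a complex $Q$-module $E$ through a non-trivial character of $P/P_0$. Then $H^*(Q/P_0,E)=0$, because a central element acts as a scalar different from $1$. The inflation-restriction sequence gives
\begin{equation}\label{eq:h1}
H^1(Q,E)\cong\Hom_Q(P_0^{\rm ab},E).
\end{equation}

Now let $E$ be any simple module with $H^1(Q,E)\ne0$. A finite-dimensional module without invariants over a finitely generated nilpotent group has no cohomology. Hence $E^{P_0}\ne0$, and by simplicity $P_0$ acts trivially. By Schur's lemma and \eqref{eq:h1}, the group $P$ acts on $E$ through a character in $\Xi\cup\{1\}$.

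Let $1\ne\chi\in\Xi$, and let $E$ be a simple quotient of its generalized eigenspace. Then $H^1(Q,E)\ne0$ by \eqref{eq:h1}, and so $H^1(Q,E_\lambda)\ne0$ for all $\lambda$ by \eqref{eq:twist}. The restriction of $\det E_\lambda$ to $P$ therefore ranges over a finite set. By continuity it is independent of $\lambda$. On the other hand $|\det E_{-1}|=|\det E|^{-1}$, because $\nabla$ is metric and $\Theta$ changes sign. Thus $|\chi|=1$.

By Kronecker's theorem, all eigenvalues of $P$ on $P_0^{\rm ab}\otimes\CC$ are roots of unity. Let $Q'\le Q$ be the subgroup of finite index acting trivially on the torsion of $P_0^{\rm ab}$ and on $P_0^{\rm ab}\otimes\ZZ/3$. Then $P\cap Q'$ acts unipotently on $P_0^{\rm ab}$, hence on all lower central quotients of $P_0$. So $P\cap Q'$ is nilpotent. We replace $Q$ by $Q'$.

The torsion of $Q$ lies in $P$, and now forms a finite normal subgroup. Suppose that it contains an element of prime order $p$. By Smith theory, the fixed set $W'$ of this element is an $\FF_p$-acyclic closed submanifold of $W$. Its centralizer $Q''$ has finite index in $Q$, and acts properly and cocompactly on both $W'$ and $W$. Hence
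$$H_c^*(W',\FF_p)\cong H^*(Q'',\FF_pQ'')\cong H_c^*(W,\FF_p).$$
So $\dim W'=\dim W$, which is impossible since $Q$ acts effectively.
\end{proof}

From now on $N=Q\backslash W$ is a compact aspherical K\"ahler manifold.

\section{The complex structure of the K\"ahler quotient}\label{sec:complex}

\subsection{A holomorphic map onto a symmetric domain}

\begin{lemma}\label{lem:onto}
The Hirsch rank of $P$ is $2n-\dim_\RR D_0$. Every continuous $Q$-equivariant map $W\to D_0$ is onto.
\end{lemma}

\begin{proof}
Put $\delta=\dim_\RR D_0$. We have $H^*(Q,\RR\Delta)=H_c^*(P\backslash W)$ and $H^*(\Delta,\RR\Delta)=H^*_c(D_0)$. The $\Delta$-modules $H^q(P)\otimes\RR\Delta$ are free of finite rank. So the spectral sequence of \eqref{eq:ext} is concentrated in the column $\delta$, and
$$H_c^{\delta+q}(P\backslash W)\cong H^q(P).$$
Comparing top degrees gives the first assertion. For $q=0$ we see that the proper map $P\backslash W\to D_0$ induced by an equivariant map is non-zero on $H^\delta_c$. Hence it is onto.
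\end{proof}

Shrink $\pi$ so that $\Delta$ is a product of irreducible lattices. Those which are lattices in $\PSL(2,\RR)$ will be called \emph{surface factors}. We use the same name for the corresponding factors of $D_0$. The next proposition combines the rigidity methods of \cite{Siu,JY,Mok,CT,Sim}.

\begin{pro}\label{pro:base}
There is a bounded symmetric domain $D$, with a holomorphic action of $\Delta$, and there are equivariant maps
$$W\xrightarrow{\ f\ }D\xrightarrow{\ h\ }D_0$$
with the following properties. The map $f$ is holomorphic and onto. The map $h$ is the product of harmonic diffeomorphisms on the surface factors and of the identity on the other factors.
\end{pro}

\begin{proof}
By the Eells--Sampson theorem there is an equivariant harmonic map $W\to D_0$. By Lemma \ref{lem:onto} and Sard's theorem it is a submersion at some point. Let $f_\nu$ be its component in an irreducible factor $D_{0,\nu}$.

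Suppose first that $D_{0,\nu}$ is not a hyperbolic plane. By the theorem of Siu, Sampson and Carlson--Toledo (\cite{CT}, \cite[Chapter 6]{ABCKT}), surjectivity of $df_\nu$ at one point implies that $D_{0,\nu}$ is Hermitian and that $f_\nu$ is holomorphic for one of its two invariant complex structures.

Next let $D_{0,\nu}$ be a hyperbolic plane which is not a surface factor. Let $E=\mathfrak{sl}(2,\CC)$ be the corresponding adjoint module, with the harmonic metric given by $f_\nu$. It is simple, and $H^1(\Delta,E)=0$ by Weil's rigidity theorem \cite[Chapter VII]{Rag} and the K\"unneth formula. The $E_\lambda$ are simple flat bundles of Lie algebras. For $\lambda$ near $1$ their monodromy is infinite, hence Zariski dense in $\PSL(2,\CC)$. It is therefore trivial on the nilpotent normal subgroup $P$.

Thus $E_\lambda$ is a deformation of the $\Delta$-module $E$, and $E_\lambda\cong E$ for $\lambda$ near $1$. By (H1), the quadratic differential $\tr\theta^2$ equals $\lambda^2\tr\theta^2$, so it vanishes. This means that at every point $\partial f_\nu=0$ or $\bar\partial f_\nu=0$. As pluriharmonic maps are real analytic, $f_\nu$ is again holomorphic for one of the two complex structures.

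Finally let $\Delta_\nu$ be a surface factor. The surjection $Q\to\Delta_\nu$ has finitely generated kernel. By \cite{Cat}, such a surjection is induced by a holomorphic map from $N$ onto a compact Riemann surface with fundamental group $\Delta_\nu$. We take its universal cover as a factor of $D$, and the lifted map as a component of $f$. The equivariant harmonic map from this factor to $D_{0,\nu}$ is a diffeomorphism \cite{SY}.

The resulting map $f$ is onto by Lemma \ref{lem:onto}.
\end{proof}

Put $B=\Delta\backslash D$, $r=\dim_\CC D$ and $m=n-r$, so that $P$ has rank $2m$. We also write $f$ for the induced proper maps $P\backslash W\to D$ and $N\to B$.

\subsection{The fibers}
Let $z\in D$ be a regular value, and let $F\subset P\backslash W$ be a connected component of $f^{-1}(z)$. It is a compact K\"ahler manifold of dimension $m$. The class $e^m\in H^{2m}(P)$ is non-zero on $F$. Poincar\'e duality for $P$ implies that
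\begin{equation}\label{eq:inj}
H^*(P,\RR)\to H^*(F,\RR)\quad\text{is injective.}
\end{equation}

\begin{lemma}\label{lem:abelian}
$P\cong\ZZ^{2m}$.
\end{lemma}

\begin{proof}
We follow Benson and Gordon \cite{BG}. By Nomizu's theorem $H^*(P)=H^*(\mathfrak n)$, where $\mathfrak n$ is the Malcev Lie algebra of $P$. The class $e|_P$ is represented by a closed two-form $\beta$ on $\mathfrak n$ with $\beta^m\ne0$.

If $\mathfrak n$ is not abelian, choose a central element $x\neq 0$ in $[\mathfrak n,\mathfrak n]$. Then $a=\iota_x\beta$ is a non-zero closed one-form. For every closed one-form $b$ we have
$$m\,b\wedge a\wedge\beta^{m-1}=b(x)\,\beta^m=0 .$$
So $a\wedge\beta^{m-1}$ is exact. By \eqref{eq:inj}, this contradicts the hard Lefschetz theorem on $F$.
\end{proof}

Put $V=P\otimes\RR$. This is a $\Delta$-module, and $\beta=e|_P\in\Lambda^2V^*$ is an invariant symplectic form. The dual form $\beta^*$ on $V^*=H^1(P)$ satisfies
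\begin{equation}\label{eq:HR}
m\int_F a\wedge b\wedge\Om^{m-1}=\beta^*(a,b)\int_F\Om^m .
\end{equation}

We now construct a relative Albanese map. Hodge theory with local coefficients is used in a related way, for given smooth torus fibrations, in \cite{CHL}.

\begin{pro}\label{pro:bihol}
The $\Delta$-module $V$ is semisimple. There is a $\Delta$-equivariant holomorphic map $j:D\to\fH(V,\beta)$ such that:
\begin{enumerate}
\item On the flat bundle $V$ over $B$ we have $\nabla j=0$, and $\theta(\xi)^2=0$ for all tangent vectors $\xi$.
\item $W$ is biholomorphic over $D$ to $V\times D$ with the complex structure $j(z)\oplus J_D$. The group $Q$ acts on $V\times D$ by $q(v,z)=(qv+b(q),qz)$, for a cocycle $b:Q\to V$ which is the inclusion on $P$.
\end{enumerate}
\end{pro}

\begin{proof}
\emph{Step 1: a harmonic form.}
Let $E$ be the largest semisimple quotient of $V$, so that $E^*$ is the largest semisimple submodule of $V^*$. We regard $E$ as a flat bundle on $B$ with a harmonic metric, and pull it back to $N$.

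The map $f^*:H^2(B,E)\to H^2(N,E)$ is injective. This follows from Poincar\'e duality on $B$, since $\int_Nf^*\eta\wedge\Om^m\ne0$ for every non-zero class $\eta$ of top degree. By the inflation-restriction sequence of \eqref{eq:ext}, the projection $P\to E$ is thus the restriction of a class in $H^1(Q,E)$. Let $\alpha$ be the harmonic representative of this class.

\smallskip
\emph{Step 2: the complex structure on $V$.}
By \eqref{eq:twist}, the real form $\alpha\circ J=i(\alpha'-\alpha'')$ is $\sD_{-1}$-closed. The flat bundle $E_{-1}$ comes from $B$. Restricting the class of $\alpha\circ J$ to $P$ therefore gives a morphism of $\Delta$-modules $V\to E_{-1}$. As $E_{-1}$ is semisimple, it factors through a morphism of flat bundles on $B$,
$$j:E\to E_{-1}.$$
We view $j$ as an endomorphism of the underlying smooth bundle. By (H1),
\begin{equation}\label{eq:parallel}
\nabla j=0,\qquad j\,\Theta=-\Theta\, j .
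\end{equation}

On $F$ the bundle is trivial and $\Theta=0$. So $\alpha'|_F$ and $\alpha''|_F$ are closed, hence harmonic. The harmonic forms $\alpha\circ J$ and $j(z)\alpha$ on $F$ have the same periods, and therefore
\begin{equation}\label{eq:lin}
\alpha\circ J=j(z)\,\alpha\quad\text{on }TF .
\end{equation}
For $\ell\in E^*$, the form $\ell\circ\alpha|_F$ represents the image of $\ell$ under \eqref{eq:inj}. Hence the values of $\alpha|_F$ span $E$, and $j(z)^2=-1$. By \eqref{eq:HR} and \eqref{eq:lin}, the restriction of $\beta^*$ to $E^*$ is $j(z)$-invariant, and $\beta^*(\ell\circ j(z),\ell)>0$ for $\ell\ne0$.

In particular $\beta^*$ is non-degenerate on $E^*$. The orthogonal complement of $E^*$ in $V^*$ is then a submodule with no simple submodule, so it is zero. Thus $E=V$, and $j(z)\in\fH(V,\beta)$ for all regular values $z$. By continuity this holds for all $z\in D$.

\smallskip
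\emph{Step 3: $j$ is holomorphic.}
Let $V^{1,0}$ and $V^{0,1}$ be the eigenbundles of $j$ for $i$ and $-i$. Let $\xi$ and $v$ be tangent vectors of type $(1,0)$ at a point of $F$, with $v$ tangent to $F$. The equation $\theta\wedge\alpha'=0$ gives
$$\theta(df(\xi))\,\alpha(v)=0 .$$
Here $df(\xi)$ is arbitrary. As the point and $v$ vary, the vectors $\alpha(v)$ span $V^{1,0}_z$, by \eqref{eq:lin}. So $\theta$ annihilates $V^{1,0}$, first over regular values and then everywhere. By conjugation, $\theta^*$ annihilates $V^{0,1}$.

Together with \eqref{eq:parallel}, this shows that $\sD^{0,1}=\bar\partial+\theta^*$ preserves $V^{0,1}$. Hence $j$ is holomorphic. Moreover $\theta$ maps $V^{0,1}$ into $V^{1,0}$, which proves (1).

\smallskip
\emph{Step 4: the biholomorphism.}
The form
$$\alpha_1=\tfrac12\left(\alpha+j^{-1}(\alpha\circ J)\right)$$
is $\sD$-closed and has the same periods on $P$ as $\alpha$. It satisfies $\alpha_1\circ J=j\,\alpha_1$ on all of $TW$. Write $\alpha_1=du$ with $u:W\to V$. Then $(u,f):W\to V\times D$ is holomorphic, and it is equivariant for an action of $Q$ as in (2).

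This action is free, proper and cocompact. We thus obtain a holomorphic homotopy equivalence $N\to Q\backslash(V\times D)$ between compact complex manifolds of dimension $n$. It has degree one. Its fibers are finite, since subvarieties of the K\"ahler manifold $N$ are non-zero in homology. Hence it is biholomorphic.
\end{proof}

\section{The locally homogeneous structure}\label{sec:metric}

\subsection{Homogeneity of the complex structure}
So far $j$ is only known to be equivariant under $\Delta$. We now return to the Lie group $G$.

Let $V_0\subset V$ be the span of $P_0$. By Lemma \ref{lem:central} and semisimplicity, $V$ is the direct sum of $V_0$ and a trivial module. The discrete subgroup $\Pi_0$ of $U$ is a lattice in a unique connected subgroup of $U$. Let $\mathfrak u_0$ be its Lie algebra. By Malcev's theorem, the homomorphism $\Pi_0\to V_0$ induces a $\pi$-equivariant linear surjection $\mathfrak u_0\to V_0$. Let $\mathfrak u_1$ be its kernel, and put
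$$G_1=\{g\in G\mid \Ad(g)\mathfrak u_0=\mathfrak u_0,\ \Ad(g)\mathfrak u_1=\mathfrak u_1,\ gc=cg\}.$$

This closed subgroup contains $\pi$. It also contains $S_G$. Indeed, by (L2), $\Ad(S_G)$ preserves both subspaces and commutes with $\Ad(c)$. So $s\mapsto[c,s]$ is a homomorphism from the perfect group $S_G$ to the center of $G$, and it is trivial. Hence
$$G_1=S_G\cdot(A\cap G_1).$$

\begin{pro}\label{pro:equiv}
Let $S$ be the universal covering group of $\Aut(D)^0$. The map $j$ is equivariant for a representation $S\to\Sp(V,\beta)$.
\end{pro}

\begin{proof}
Let $G_1$ act on $V_0=\mathfrak u_0/\mathfrak u_1$ by the adjoint action, and trivially on the complement. This representation $\rho$ extends the action of $\pi$ on $V$. By (L2), $\rho(S_G)$ preserves $\beta$.

The group $\Pi$ acts trivially on $V$ and is cocompact in $A\cap G_1$. So $\rho(A\cap G_1)$ is compact. It is normalized by $\rho(S_G)$, and hence commutes with it. The totally geodesic map in (H4) is therefore $\pi$-equivariant. Composing it with $h$ gives a harmonic metric on the flat bundle $V$ over $B$.

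By (H1) and Proposition \ref{pro:bihol}, the section $j\circ h^{-1}$ is parallel for the connection described in (H4). Given $x\in D_0$, every element of $S_G$ is a product of transvections along the segments of a broken geodesic starting at $x$. Thus $j\circ h^{-1}$ is $S_G$-equivariant.

It remains to compare $D$ with $D_0$ on a surface factor. If $\rho$ is trivial on this factor, then $j$ does not depend on the corresponding variable, and we let this factor of $S$ act trivially. Otherwise, by (H4), the restriction of $\tr\theta^2$ to the factor is a non-zero multiple of the Hopf differential of the component $h_\nu$ of $h$. It vanishes by Proposition \ref{pro:bihol}. So $h_\nu$ is a conformal diffeomorphism, and it identifies the two copies of $\PSL(2,\RR)$.
\end{proof}

\subsection{Averaging the K\"ahler form}
The translations $t_v$, $v\in V$, act holomorphically on $W=V\times D$. Put
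$$\bar\Om=\int_{V/P}t_v^*\Om\;dv ,$$
where the Haar measure has total mass one.

\begin{pro}\label{pro:average}
The K\"ahler form $\bar\Om$ is $\hat Q$-invariant and represents $e$. In a suitable trivialization $W=V\times D$, with the same $j$, we have
$$\bar\Om=\beta\oplus\Om_B$$
for a K\"ahler form $\Om_B$ on $D$. The group $\hat Q$ acts by product maps and preserves both summands.
\end{pro}

\begin{proof}
Let $Q_1\le Q$ be a normal subgroup of finite index in $\hat Q$. Then $P_1=P\cap Q_1$ is the largest nilpotent normal subgroup of $Q_1$, so it is normal in $\hat Q$. By Liouville's theorem, every $q\in\hat Q$ permutes the fibers of $f$. It induces biholomorphic maps between their quotients by $P_1$, which are complex tori. So $q$ is affine on each fiber, with linear part given by its action on $P_1$. Hence $q$ normalizes the group of translations, and $\bar\Om$ is $\hat Q$-invariant.

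Averaging is a projection from the de Rham complex of $N$ onto the subcomplex of forms whose lifts are $V$-invariant. Over small open subsets of $B$ it is averaging over a torus action, so there the inclusion of the subcomplex is a quasi-isomorphism. By the Mayer--Vietoris argument the same holds over $B$. Averaging therefore induces the identity on $H^*(N)$, and $[\bar\Om]=e$.

The remaining assertions follow from Lemma \ref{lem:moment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kaehler}]
Assume (3), and let $\Om_D$ be the Bergman form of $D$. By Propositions \ref{pro:equiv} and \ref{pro:average}, the form $\beta\oplus\Om_D$ makes $W$ a Kuga space on which $\hat Q$ acts by holomorphic isometries.

Conversely, the universal cover of a compact locally homogeneous Riemannian manifold is homogeneous \cite{Singer}. Its isometry group has finitely many components, and contains the fundamental group as a uniform lattice.
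\end{proof}

\subsection{The K\"ahler class}
In the Sasaki case we are not allowed to change $e$. Here we use that $\pi$ itself, and not merely $Q$, is a lattice.

\begin{pro}\label{pro:class}
In the Sasaki case, $\Om_B$ is cohomologous on $B$ to a K\"ahler form $\Om_D$ which is invariant under $S$ and under $\hat Q$.
\end{pro}

\begin{proof}
We may assume $r\ge1$. The Lie group $H=G_1/\langle c\rangle$ contains $Q$ as a uniform lattice and maps onto $S_0$. The form $\om$ is a connection on the circle bundle $\pi\backslash X\to N$. So $e$ is a multiple of the real class of the central extension $\pi\to Q$. That class is the restriction of the class of the central extension
$$1\to\RR\to(G_1\times\RR)/\langle(c,-1)\rangle\to H\to1 .$$
Thus $e$ is the restriction of a continuous cohomology class $e_H\in H^2_{\rm ct}(H,\RR)$.

We recall the transfer map, see \cite{BW} for background. The groups $H^k(Q)$ and $H^k_{\rm ct}(H)$ are computed by the continuous functions on $H^{k+1}$ which are invariant under $Q$ and $H$, respectively. Integration against the invariant probability measure on $Q\backslash H$ defines a map
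$$\av:H^*(Q)\to H^*_{\rm ct}(H).$$
It is a left inverse of restriction, and it is linear over $H^*_{\rm ct}(H)$. There is a similar map for $\Delta\le S_0$. The two maps commute with pullback, because the invariant measure on $Q\backslash H$ projects to the one on $\Delta\backslash S_0$. They are injective on $H^{2n}(Q)$ and $H^{2r}(\Delta)$, since these lines are spanned by restricted classes, namely by $e^n$ and by the volume class.

Let $I^*\subset H^*(\Delta)$ be the image of $H^*_{\rm ct}(S_0)$. It follows that
\begin{equation}\label{eq:orth}
H^*(\Delta)=I^*\oplus\ker(\av),
\end{equation}
and that this decomposition is orthogonal for the Poincar\'e pairing.

Let $x\in H^{2r-2}(\Delta)$ satisfy $\av(x)=0$. Then $\av(e^{m+1}f^*x)=e_H^{m+1}\av(f^*x)=0$, and so $e^{m+1}f^*x=0$. By Proposition \ref{pro:average},
$$0=\int_N(\beta+\Om_B)^{m+1}\wedge f^*x=(m+1)\int_{V/P}\beta^m\cdot\int_B\Om_B\wedge x .$$
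Thus $[\Om_B]$ is orthogonal to $\ker(\av)$, and $[\Om_B]\in I^2$ by \eqref{eq:orth}.

By the van Est isomorphism, $I^2$ consists of the classes of invariant two-forms on $D_0$. It is therefore spanned by the classes of the Bergman forms $\Om_\nu$ of the irreducible factors of $D$. (On a surface factor, the line spanned by this class does not depend on the hyperbolic structure.) Write $[\Om_B]=\sum a_\nu[\Om_\nu]$, and let $r_\nu$ be the complex dimension of the $\nu$-th factor. Pairing with $\Om_\nu^{r_\nu-1}\prod_{\kappa\ne\nu}\Om_\kappa^{r_\kappa}$ shows that $a_\nu>0$. Put $\Om_D=\sum a_\nu\Om_\nu$.

For $q\in\hat Q$, the forms $q^*\Om_D$ and $\Om_D$ are parallel. Both are cohomologous to $\Om_B$ on the compact manifold $Q_1\backslash D$. Hence they are equal.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (1) implies (2). We saw in the proof of Theorem \ref{thm:kaehler} that (2) implies (3).

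Assume (3), and put $\Om_1=\beta\oplus\Om_D$, with $\Om_D$ as in Proposition \ref{pro:class}. By Proposition \ref{pro:equiv}, $(W,\Om_1)$ is a Kuga space. The form $\Om_1$ is $\hat Q$-invariant and cohomologous to $\Om$ on $N$. The $dd^c$-lemma gives a $Q$-invariant function $\varphi$ with
$$\Om_1=\Om+dd^c\varphi .$$
Averaging over the finite group $\hat Q/Q_1$, we may assume that $\varphi$ is $\hat Q$-invariant. It then defines a $T$-invariant function on $M$. The transverse deformation $\om_1=\om+d^c\varphi$ has K\"ahler quotient $(W,\Om_1)$ on the universal cover $X$. By Section \ref{sec:lift}, $(X,\om_1)$ is homogeneous.

Finally, for any locally homogeneous structure on $M$ the group $\Psh(X)$ contains a lattice, hence is unimodular. Its K\"ahler quotient is thus a Kuga space by Theorem \ref{thm:unimod}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fib}]
The orbifold is $\hat Q\backslash W$, and the finite cover is $\pi\backslash X$, which is a principal circle bundle over $N$. By Proposition \ref{pro:bihol}, $N\to B$ is a submersion with fibers $(V/P,j(z))$. These tori are polarized by $\beta=e|_P$, which is a multiple of an integral class.
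\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:solv}]
A virtually solvable fundamental group of a closed aspherical manifold is virtually polycyclic \cite{Bieri}. It is then virtually a uniform lattice in a connected solvable Lie group \cite[Theorem 4.28]{Rag}. Theorem \ref{thm:main} applies, and $D$ is a point. So $W$ is flat, and $X$ is the Heisenberg group.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A model of dimension five which does not split}\label{sec:five}
Let $D=\HH$ be the upper half plane, $V=\RR^2$ and $\beta_0=dx_1\wedge dx_2$. Let $j(z)$ be the complex structure for which $x_1+zx_2$ is complex linear. Then $j:\HH\to\fH(V,\beta_0)$ is biholomorphic, and $\rho$ is the standard representation of $\SL(2,\RR)$. In the holomorphic coordinates $z$ and $w=x_1+zx_2$, the K\"ahler form is
$$\Om=\frac{i}{2\operatorname{Im}z}\,(dw-x_2\,dz)\wedge(d\bar w-x_2\,d\bar z)+\frac{i\,dz\wedge d\bar z}{2(\operatorname{Im}z)^2}\,.$$
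The Sasaki manifold $\RR\times W$ is contractible and homogeneous under a unimodular group. By Theorem \ref{thm:unimod}, $W$ is not a K\"ahler product of a flat space and a bounded domain.

\subsection{A compact example of dimension seven}
We use Kuga's family of abelian surfaces over a Shimura curve. Let $\cO$ be an order in an indefinite quaternion division algebra over $\QQ$. Let $\Delta$ be a torsion-free subgroup of finite index in its group of units of norm one. Then $\cO$ is a lattice in
$$V=M_2(\RR)=\RR^2\otimes\RR^2,$$
and $\Delta$ is a uniform lattice in $\SL(2,\RR)$, which acts on $V$ by left multiplication.

The $\Delta$-invariant alternating forms on $V$ are the forms $\beta_0\otimes b$ with $b$ symmetric. They form a subspace defined over $\QQ$. So we can choose $b$ positive definite such that $\beta=\beta_0\otimes b$ is integral on $\cO$. With the complex structures $j(z)\otimes1$ from Section \ref{sec:five} we obtain a Kuga space $W$, and a compact threefold
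$$N=(\cO\rtimes\Delta)\backslash W .$$

The class of $\beta$ on $N$ is rational, as it is represented by the cocycle $((u,\gamma),(v,\gamma'))\mapsto\frac12\beta(u,\gamma v)$. After scaling $\beta$ and $\Om_D$, the class of $\Om$ is integral. A circle bundle $M\to N$ with a connection of curvature $\Om$ is then a compact locally homogeneous aspherical Sasaki manifold of dimension seven. The K\"ahler quotient of its universal cover is $W$, and $\rho\neq1$.

\subsection{A central extension of a lattice}\label{sec:sharp}
Let $\Sigma$ be a compact Riemann surface of genus at least two, and let $F_1,F_2$ be the classes of the two factors of $\Sigma\times\Sigma$. For large $k$, the sum of $k(F_1+F_2)$ and the class of the diagonal is an integral K\"ahler class $e$. It has a non-zero component in $H^1(\Sigma)\otimes H^1(\Sigma)$.

The circle bundle with Euler class $e$ is a regular compact aspherical Sasaki manifold. Its fundamental group is a central extension by $\ZZ$ of a uniform lattice in $\PSL(2,\RR)^2$. Transverse deformations preserve $e$ and the complex manifold $W=\HH\times\HH$. The class of an invariant form on $W$ is a combination of $F_1$ and $F_2$. Hence no transverse deformation is locally homogeneous.

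\end{document}
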